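\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Charge Gaps, Kohn's Criterion and the Drude Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quantum lattice systems with finite-range interactions and a conserved charge are studied in
arbitrary dimension $d$. The question addressed is whether a charge gap, i.e., a plateau of the
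ground-state density as a function of the chemical potential, makes such a system an insulator
when nothing is known about its neutral excitations. It is proven that Kohn's stiffness, averaged
over a gate voltage that tends to zero with the size of the system, vanishes in the thermodynamic
limit. For $d=1$ no gate is needed. More generally, the gate-averaged stiffness is bounded, at every
temperature, by $v^2\kappa$, where $v$ is the Lieb--Robinson velocity and $\kappa$ the
compressibility. For the Drude weight of the Kubo formula the answer depends on the dimension:
a charge gap forces it to vanish if $d=1$, and a counterexample is constructed for every $d\ge2$.
Beyond linear response, a charge gap excludes ballistic transport in all dimensions. The proofs are
non-perturbative. The main one rests on the fact that causality makes the free energy, up to an
exponentially small error, a superharmonic function of the flux and the gate voltage.
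\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the relation between two definitions of an insulator that have been
used side by side since the 1960s. The first is thermodynamic: the chemical potential jumps as a
function of the density. This is the criterion by which Lieb and Wu \cite{LW} identified the
half-filled Hubbard chain as an insulator, and it defines the Mott plateaus of lattice gases and the
magnetization plateaus of spin systems. The second is due to Kohn \cite{Kohn}: the ground-state
energy on a torus does not respond to an Aharonov--Bohm flux. It is closely tied to the absence of
a Drude peak in the conductivity; see \cite{SWZ,Osh}. The first property is generally believed to
imply insulating behavior; see, e.g., \cite{TW}, where this belief is recorded.

Our aim is to decide in which sense the implication is true. The difficulty is that a Mott
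insulator need not have a spectral gap. Its spin excitations, for instance, are often gapless. The
current operator conserves charge, so only neutral excitations enter the formulae of Kohn and Kubo,
and the charge gap appears in none of their energy denominators.

The known general results either assume a neutral gap or do not concern transport. The closest is
due to Watanabe \cite{Wat18}. He showed that the persistent current and Kohn's stiffness are
exponentially small if the ground state is unique and has a spectral gap. He also showed
that a neutral gap makes the charge susceptibility of a large subregion vanish \cite{Wat17}.
Tasaki and Watanabe \cite{TW} proved that a charge gap excludes off-diagonal long-range order,
which leaves open the possibility of a metal. Variational upper bounds on the stiffness
\cite{PTR,HVR} involve the kinetic energy, and this remains extensive in a Mott insulator. Criteria
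based on fluctuations of the polarization \cite{RS,SWM} start from a different hypothesis. To our
knowledge, no general bound on the stiffness or on the Drude weight has been derived from a charge
gap alone, in any dimension.

Our tools are gauge invariance, the Lieb--Robinson bound \cite{LR,NSY18,NSY19} and concavity.
From \cite{Wat18} we take the device of writing Kohn's stiffness as a correlation between the currents
through two distant planes. The combination of a Lieb--Robinson bound with a filter in time is familiar
from proofs of exponential clustering \cite{HK}. In those works the low frequencies are removed by
a gap. Here they are kept, and we show that their contribution is bounded from above by a
capacitance. The latter can be controlled by thermodynamics.

\subsection{The Model}

\subsubsection{Lattice Systems with a Conserved Charge}
Every site $x\in\Z^d$ carries a finite-dimensional spin, finitely many fermionic modes, or both.
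Observables are even in the fermionic operators. The charge at $x$ is an on-site observable $q_x$
with integer spectrum, and $Q_X:=\sum_{x\in X}q_x$. The energy density is a self-adjoint observable
$h_x$ supported in the cube
\[
Z_x:=x+\{-r,\dots,r\}^d,\qquad r\ge1,
\]
and satisfying $[h_x,Q_{Z_x}]=0$. The operators $q_x$ and $h_x$ are the translates of $q_0$ and
$h_0$. Periodic systems are brought into this form by enlarging the unit cell. Ladders and
cylinders of fixed cross-section belong to the case $d=1$.

On the torus $\Lambda=(\Z/L\Z)^d$, of volume $V=L^d$, we set $H:=\sum_{x\in\Lambda}h_x$ and
$Q:=Q_\Lambda$. The eigenspace $\{Q=N\}$ is denoted by $\cH_N$.

\subsubsection{Vector Potentials and Currents}
For $p\in\Z/L\Z$, ``the plane $p$'' is the hyperplane $x_1=p+\frac12$. If it cuts $Z_x$, let
$Q_x^p$ be the charge in the part of $Z_x$ lying to its right. Otherwise let $Q^p_x:=0$. For
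$a=(a_p)\in\R^L$ we define
\[
h_x[a]:=e^{-i\sum_pa_pQ^p_x}\,h_x\,e^{i\sum_pa_pQ^p_x},\qquad H[a]:=\sum_xh_x[a],\qquad
I_p:=\frac{\partial H[a]}{\partial a_p}.
\]
The operator $I_p$ is the current through the plane $p$. For a real function $f$ on $\Z/L\Z$,
put $Q(f):=\sum_xf(x_1)q_x$ and $\nabla f(p):=f(p+1)-f(p)$. Since $h_x$ commutes with $Q_{Z_x}$,
\begin{equation}\label{gauge}
e^{-iQ(f)}h_x[a]e^{iQ(f)}=h_x[a+\nabla f],\qquad i\big[H[a],Q(f)\big]=\sum_p\nabla f(p)\,I_p .
\end{equation}
For the uniform potential $a=(A,\dots,A)$ we write $h_{x,A}$ and $H_A$. The total current is
$J_A:=\partial_AH_A=\sum_pI_p$.

\subsubsection{Compressibility and Charge Gap}
For $\beta\in(0,\infty)$ the grand potential per site is
\[
g_\beta(\mu):=-\lim_{L\to\infty}\frac1{\beta V}\log\Tr e^{-\beta(H-\mu Q)} .
\]
For $\beta=\infty$, free energies are always to be read as ground-state energies. The function
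$g_\beta$ is concave. For $\delta>0$ we introduce the compressibility at resolution $\delta$,
\begin{equation}\label{kappa}
\kappa_\delta:=\frac4{\delta^2}\Big(2g_\beta(\mu)-g_\beta(\mu-\tfrac\delta2)-g_\beta(\mu+\tfrac\delta2)\Big).
\end{equation}
As $\delta\to0$ it tends to $\kappa=-g_\beta''(\mu)$, whenever this derivative exists.

\begin{definition}
The system has a charge gap $\Delta>0$ at $\mu$ if $g_\infty$ is affine on
$[\mu-\frac\Delta2,\mu+\frac\Delta2]$. Its slope there is denoted by $-\rho$.
\end{definition}

In other words, the density equals $\rho$ on an interval of chemical potentials of length $\Delta$.
This is the case, in particular, if for infinitely many $L$ a single sector $\cH_N$ contains a
ground state of $H-\mu'Q$ for all $\mu'$ in the interval. A gap for adding just one particle would
not be an appropriate hypothesis, since paired superfluids have such a gap.

\subsubsection{Kohn's Stiffness}
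Let $\ell:=\lfloor L/2\rfloor$ and $\Gamma:=\{x\in\Lambda:0<x_1\le\ell\}$. We apply a gate
voltage $u\in\R$ to this half of the torus and consider the canonical free energy
\begin{equation}\label{F}
F(\Phi,u):=-\frac1\beta\log\Tr_{\cH_N}e^{-\beta(H[a]+uQ_\Gamma)},\qquad \Phi:=\sum_pa_p .
\end{equation}
By \eqref{gauge} it depends on $a$ only through the flux $\Phi$. It is $2\pi$-periodic in $\Phi$
and concave in $u$. Kohn's stiffness, and the flux average of its positive part, are
\begin{equation}\label{D}
D_L(\Phi,u):=L^{2-d}\,\partial_\Phi^2F(\Phi,u),\qquad
\cD_L(u):=\frac1{2\pi}\int_0^{2\pi}D_L(\Phi,u)_+\,d\Phi .
\end{equation}
For $\beta<\infty$, $D_L$ is the helicity modulus, or superfluid stiffness. For $\beta=\infty$,
$F(\cdot,u)$ is the minimum of finitely many real-analytic functions. Thus $D_L$ is defined except
at finitely many level crossings per period, at which $\partial_\Phi F$ can only jump downwards.
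In either case, the total increase of $\partial_\Phi F$ over a period equals its total decrease, and
$\partial_\Phi F$ has mean zero. Hence
\begin{equation}\label{control}
\begin{gathered}
\frac1{2\pi}\int_0^{2\pi}|D_L|\,d\Phi\le2\cD_L,\qquad |\partial_\Phi F|\le2\pi L^{d-2}\cD_L,\\
\max_\Phi F-\min_\Phi F\le2\pi^2L^{d-2}\cD_L .
\end{gathered}
\end{equation}
Therefore $\cD_L\to0$ expresses Kohn's criterion for the curvature, for the persistent current and for
the energy at once.

The sector $N$ must be compatible with $\mu$. This is measured by the excess free energy
\begin{equation}\label{W}
W:=F(0,0)-\mu N-Vg_\beta(\mu).
\end{equation}
If $\beta=\infty$ and $\cH_N$ contains a ground state of $H-\mu Q$, then $W=\cO(L^{d-1})$, by
Lemma \ref{box}. Since there are only $\cO(V)$ sectors, there is a sector with $W=o(V)$ for every $\beta$.

\subsubsection{Kubo's Drude Weight}
Let $\omega$ be a translation-invariant ground state of the infinite system at chemical potential
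$\mu$, so that $\omega(B^*[H-\mu Q,B])\ge0$ for all local operators $B$. Let $\tau_t$ be the
Heisenberg dynamics, and let $j_x$ and $k_x$ be the first and second derivatives of $h_{x,A}$ at $A=0$.
If a uniform vector potential $A$ is switched on at time $0$, the current density at time $t$ changes,
to first order, by $AK(t)$, where
\begin{equation}\label{K}
K(t):=\omega(k_0)+\int_0^t\sum_x\omega\big(i[j_x,\tau_s(j_0)]\big)\,ds .
\end{equation}
In the situations considered below we verify the standard representation
\begin{equation}\label{sigma}
K(t)=\int_{[0,\infty)}\cos(Et)\,\sigma(dE),
\end{equation}
with a finite positive measure $\sigma$. Up to normalization, $\sigma$ is the real part of the
optical conductivity. The Drude weight of $\omega$ is $\sigma(\{0\})$.

\subsection{Main Results}
None of the following statements requires a small parameter, a neutral gap or uniqueness of the ground
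state. The constants $C$ do not depend on $L$, and $L$ is assumed to be large enough; see Section
\ref{conv}. Our first theorem asserts that a charge gap implies Kohn's criterion.

\begin{theorem}\label{t1}
Let $\beta=\infty$. Suppose that the system has a charge gap $\Delta$ at $\mu$, and that
$W\le ML^{d-1}$ for some constant $M\ge0$.
\begin{itemize}
\item[a)] In every dimension $d\ge1$,
\[
\int_{-\Delta/2}^{\Delta/2}\cD_L(u)\,du\le\frac CL .
\]
In particular, if $\delta_L\to0$ and $L\delta_L\to\infty$, then
$\delta_L^{-1}\int_0^{\delta_L}\cD_L(u)\,du\to0$.
\item[b)] If $d=1$, then $D_L(\Phi,0)\le C/\log L$ wherever it is defined. Hence
$\cD_L(0)\le C/\log L$.
\end{itemize}
\end{theorem}

Part a) is a special case of an inequality that holds for all systems in our class and at all
temperatures. We denote by $v$ the Lieb--Robinson velocity; see \eqref{LR}.

\begin{theorem}\label{t2}
Let $d\ge1$, $\beta\in(0,\infty]$, $\mu\in\R$ and $\delta>0$. In every sector $\cH_N$,
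\begin{equation}\label{main}
\int_{-\delta}^\delta\frac{\delta-|u|}{\delta^2}\,\cD_L(u)\,du\le
v^2\Big(1+\frac C{\sqrt L}\Big)\Big(\kappa_\delta+\frac{8W+CL^{d-1}}{\delta^2V}\Big)+CLe^{-\lambda\sqrt L},
\end{equation}
where $C$ and $\lambda>0$ are independent of $\beta,\mu,\delta$ and $N$. In particular, if $W=o(V)$,
the upper limit of the left side as $L\to\infty$ is at most $v^2\kappa_\delta$.
\end{theorem}

\begin{remarks}\leavevmode
\begin{itemize}
\item The weight in \eqref{main} is a probability density. The theorem is thus a precise form of the
inequality $D\le v^2\kappa$. For a Luttinger liquid, Haldane's relations \cite{Hal} give
$D=v_s^2\kappa$, with the same numerical factor and with $v_s$ the speed of sound.
\item The average over the flux is not essential. The proof gives \eqref{main} with
$D_L(\Phi,u)_+$ in place of $\cD_L(u)$, for each fixed $\Phi$, e.g., for $\Phi=0$. If
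$\beta=\infty$, the integral is then restricted to those $u$ for which the ground state in $\cH_N$
is non-degenerate, as in Kohn's original definition.
\item The gate plays a role similar to that of the infinitesimal field in the definition of a
spontaneous magnetization. By Chebyshev's inequality, $\cD_L(u)\le\eta$ for all $u\in(0,\delta_L)$
outside a set of relative measure $C/(\eta L\delta_L)$. For $d\ge2$ we do not prove that
$\cD_L(u)\to0$ at the single value $u=0$. That question remains open.
\end{itemize}
\end{remarks}

For the Kubo formula, which involves no gate, we determine exactly in which dimensions the implication holds.

\begin{theorem}\label{t3}\leavevmode
\begin{itemize}
\item[a)] Let $d=1$, and suppose that the system has a charge gap at $\mu$. Then every
translation-invariant ground state at $\mu$ has Drude weight zero. More precisely,
\[
\int_{[0,1]}\log(1/E)\,\sigma(dE)\le C .
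\]
\item[b)] For every $d\ge2$ and $\Delta>0$ there is a system with charge gap $\Delta$ at $\mu=0$ that
has a translation-invariant ground state with $\sigma(\{0\})>0$. In this system
$D_L(\Phi,u)=0$ for all $\Phi$ and $u$.
\end{itemize}
\end{theorem}

The last theorem shows that a Drude peak in a system with a charge gap never corresponds to
sustained transport.

\begin{theorem}\label{t4}
Let $d\ge1$, and suppose that the system has a charge gap $\Delta$ at $\mu$. Let $A\in\R$ and
$\varepsilon\ge0$, and let $\langle\cdot\rangle$ be any state on the torus with
$\langle H_A-\mu Q\rangle\le V(g_\infty(\mu)+\varepsilon)$. Then, for all $t\ge0$,
\begin{equation}\label{transport}
\frac1V\Big|\int_0^t\big\langle e^{isH_A}J_Ae^{-isH_A}\big\rangle\,ds\Big|\le
\frac{2v}\Delta\,\varepsilon t+C\Big(1+\frac tL\Big).
\end{equation}
If the state is a ground state of $H$ in a sector with $W\le ML^{d-1}$, the left side is at most
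$C(1+A^2t+t/L)$.
\end{theorem}

In the thermodynamic limit, the mean current density produced by a pulse of strength $A$ is therefore
$\cO(t^{-1}+A^2)$. This is $o(|A|)$ when $A\to0$ and $|A|t\to\infty$, whereas a ballistic
conductor sustains a current proportional to $A$.

\subsection{Outline of the Proofs}

\subsubsection{Inductance and Capacitance}
The quantity $\partial_\Phi^2F$ is an inverse inductance, and $-\partial_u^2F$ is the capacitance
between the two halves of the torus. A circuit cannot oscillate faster than a signal can cross it.
In Section \ref{sLC} we turn this into the inequality
$\partial_\Phi^2F+T^{-2}\partial_u^2F\le0$, valid for $T$ slightly below $L/(2v)$ up to a
negligible error. At a given voltage the capacitance may be very large, even if there is a charge gap.
Its average over $u$, however, is a second difference of free energies, and thermodynamics
determines this difference up to a surface term.

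\subsubsection{Summation over Scales}
In one dimension a charge gap bounds the charge fluctuations of an interval uniformly in its
length. In Section \ref{s1d} we show that a Drude weight would contribute a fixed amount to these
fluctuations on every dyadic time scale. Only boundedly many scales can do so. In higher dimensions
a Goldstone mode of the polarization can imitate a free carrier for as long as its amplitude is
small. This is the mechanism behind the example of Section \ref{sex}.

\subsubsection{Two Energy Currents}
If the system is cut along a plane, an energy current depletes the region on one side of the cut.
Since that region cannot fall below its ground-state energy, the energy current is bounded by the
excitation energy. In Section \ref{sdyn} we apply this observation to $H-\mu'Q$, with $\mu'$ at the
two ends of the gap. The two energy currents differ by $\Delta$ times the charge current.

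\section{Conventions and Standard Estimates}\label{conv}

We fix our notation and state two elementary lemmas. Their proofs are given in Appendix \ref{app}.

\subsection{Constants}
The letter $C$, and the constants implicit in $\cO(\cdot)$, may change from line to line. They
depend only on $d$, $r$, $\|h_0\|$ and $\|q_0\|$, and, where a charge gap is assumed, on $\mu$,
$\Delta$ and $M$. The side $L$ is larger than a constant of the same kind.

\subsection{Fej\'er means}
For a continuous function $\varphi$ on $\R$ and $T>0$ we set
\[
\overline\varphi(T):=\frac1T\int_{-T}^T\Big(1-\frac{|t|}T\Big)\varphi(t)\,dt .
\]
The mean of $t\mapsto e^{iEt}$ is $\zeta(ET)$, where $\zeta(y):=(\sin(y/2)/(y/2))^2$. We have
\begin{equation}\label{zeta}
0\le\zeta(y)\le\min(1,4y^{-2}),\qquad \zeta(y)\ge\tfrac12\ \text{ for }|y|\le1,\qquad
\int_0^\infty\zeta(y)\,dy=\pi .
\end{equation}

\subsection{The Lieb--Robinson bound}
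We use the following result \cite{LR,NSY18,NSY19}. There are constants $v,\lambda,C>0$, depending only
on $d$, $r$ and $\|h_0\|$, such that
\begin{equation}\label{LR}
\|[\tau_t(B),B']\|\le C\,|X|\,\|B\|\,\|B'\|\,e^{-\lambda(\dist(X,X')-v|t|)}
\end{equation}
for all observables $B,B'$ supported in $X,X'$. Here $\dist$ is the $\ell^1$-distance, and
$\tau_t$ is the dynamics of any Hamiltonian of the form $H[a]+(\text{on-site terms})$, on
$\Lambda$ or on $\Z^d$. The on-site terms do not affect the constants.

A \emph{plane observable at $p$} is a sum $\sum_xB_x$ over the sites within distance $2r$ of the
plane $p$, where $\|B_x\|\le C$ and $B_x$ is an observable supported in $x+\{-3r,\dots,3r\}^d$. The
current $I_p$ is an example.

\begin{lemma}\label{plane}
If $B$ and $B'$ are plane observables at $p$ and $p'$, then
\[
\|[\tau_t(B),B']\|\le CL^{d-1}e^{-\lambda(\dist(p,p')-v|t|)} .
\]
\end{lemma}

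\subsection{Boxes and slabs}
For a box $\Sigma\subset\Z^d$ with sides $b_1,\dots,b_d$, put $|\partial\Sigma|:=|\Sigma|\sum_kb_k^{-1}$ and
$H_\Sigma:=\sum_{x:Z_x\subset\Sigma}h_x$. Let $\cG_\Sigma(\mu)$ be the free energy of
$H_\Sigma-\mu Q_\Sigma$ on the full Hilbert space of $\Sigma$.

\begin{lemma}\label{box}
The limit $g_\beta(\mu)$ exists, and
$\big|\cG_\Sigma(\mu)-|\Sigma|\,g_\beta(\mu)\big|\le 2r\|h_0\|\,|\partial\Sigma|$ for all
$\beta\in(0,\infty]$ and $\mu\in\R$.
\end{lemma}

A slab $\Sigma=\{p<x_1\le p'\}$ in the torus is regarded as a box with sides $p'-p,L,\dots,L$. Thus
$H_\Sigma$ omits the $\cO(L^{d-1})$ terms that leave the slab or wrap around it, and
$|\partial\Sigma|\le dL^{d-1}$. By \eqref{gauge}, a vector potential can be removed from $H_\Sigma$
by a unitary that commutes with $Q_\Sigma$. Hence Lemma \ref{box} applies to slabs for every $a$.

\section{The Stiffness is Bounded by the Compressibility}\label{sLC}

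In Subsection \ref{ssLC} we prove a differential inequality for the free energy \eqref{F}. In
Subsection \ref{ssth} we estimate the second difference of $F$ in the gate voltage. The two results are
combined in Subsection \ref{ssco}.

\subsection{A differential inequality}\label{ssLC}

\begin{proposition}\label{LC}
Let $\beta<\infty$. For all $\Phi$, $u$ and $T>0$,
\begin{equation}\label{super}
\partial_\Phi^2F+\frac1{T^2}\,\partial_u^2F\le CL^{d-1}e^{-\lambda(\ell-vT)} .
\end{equation}
\end{proposition}

\begin{proof}
All operators are restricted to $\cH_N$. Let $E_m$ be the eigenvalues of $H[a]+uQ_\Gamma$, let $w_m$
be their Gibbs weights, and let $\langle\cdot\rangle$ and $\tau_t$ be the corresponding Gibbs state and
dynamics. Matrix elements refer to an eigenbasis. Put $E_{nm}:=E_n-E_m$ and
\[
b_{nm}:=\frac{w_m-w_n}{E_{nm}}\ge0,\qquad\text{with }b_{nm}:=\beta w_m\text{ if }E_{nm}=0 .
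\]
We introduce the centered operators
\[
X:=I_0-\langle I_0\rangle,\qquad Y:=I_\ell-\langle I_\ell\rangle,\qquad U:=Q_\Gamma-\langle Q_\Gamma\rangle .
\]

The free energy depends on $a$ only through $\sum_pa_p$. Therefore
$\langle I_0\rangle=\langle I_\ell\rangle$ and $\partial_\Phi^2F=\partial_{a_0}\partial_{a_\ell}F$.
No cube $Z_x$ is cut by both of the planes $0$ and $\ell$, so
$\partial_{a_0}\partial_{a_\ell}H[a]=0$. Duhamel's formula then gives
\begin{equation}\label{duh}
\partial_\Phi^2F=-\sum_{m,n}b_{nm}\re\big(\overline{X_{nm}}\,Y_{nm}\big),\qquad
-\partial_u^2F=\sum_{m,n}b_{nm}|U_{nm}|^2 .
\end{equation}
By \eqref{gauge}, $i[H[a]+uQ_\Gamma,Q_\Gamma]=I_0-I_\ell=X-Y$, that is,
\begin{equation}\label{cont}
X_{nm}-Y_{nm}=iE_{nm}U_{nm}.
\end{equation}

Consider the functions
\begin{align*}
\gamma(t)&:=-\sum_{m,n}b_{nm}\re\big(\overline{X_{nm}}\,Y_{nm}\big)\cos(E_{nm}t),\\
c(t)&:=\big\langle[\tau_t(I_0),I_\ell]\big\rangle=\sum_{m,n}(w_m-w_n)\,\overline{X_{nm}}\,Y_{nm}\,e^{-iE_{nm}t}.
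\end{align*}
Then $\gamma(0)=\partial^2_\Phi F$ and
\[
\gamma'(t)=\sum_{m,n}(w_m-w_n)\re\big(\overline{X_{nm}}\,Y_{nm}\big)\sin(E_{nm}t)=\re\frac{c(-t)-c(t)}{2i}.
\]
The two planes are at distance $\ell$. Lemma \ref{plane} thus yields
$|\gamma'(t)|\le CL^{d-1}e^{-\lambda(\ell-v|t|)}$, and hence
\begin{equation}\label{flat}
|\gamma(0)-\overline\gamma(T)|\le\sup_{|t|\le T}|\gamma(0)-\gamma(t)|\le CL^{d-1}e^{-\lambda(\ell-vT)} .
\end{equation}
For complex numbers $z$ and $z'$ one has $-\re(\bar zz')\le\frac14|z-z'|^2$. Since $b_{nm}$ and
$\zeta$ are non-negative, \eqref{cont}, \eqref{zeta} and \eqref{duh} imply that
\begin{align*}
\overline\gamma(T)&=-\sum_{m,n}b_{nm}\re\big(\overline{X_{nm}}\,Y_{nm}\big)\zeta(E_{nm}T)\\
&\le\frac14\sum_{m,n}b_{nm}|U_{nm}|^2E_{nm}^2\,\zeta(E_{nm}T)\le-\frac1{T^2}\,\partial_u^2F .
\end{align*}
Together with \eqref{flat} this proves \eqref{super}.
\end{proof}

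\subsection{The thermodynamic estimate}\label{ssth}

\begin{lemma}\label{thermo}
For all $\beta\in(0,\infty]$, $\mu$, $\Phi$ and $\delta>0$,
\[
2F(\Phi,0)-F(\Phi,\delta)-F(\Phi,-\delta)\le\tfrac14V\delta^2\kappa_\delta+2W+CL^{d-1}.
\]
\end{lemma}

\begin{proof}
Free energies are $1$-Lipschitz with respect to the operator norm of the Hamiltonian. Placing the
entire flux on one plane changes $\cO(L^{d-1})$ terms of $H$. Hence, by \eqref{W},
\begin{equation}\label{up}
F(\Phi,0)\le\mu N+Vg_\beta(\mu)+W+CL^{d-1}.
\end{equation}
For any $\mu'$, the number $F(\Phi,u)-\mu'N$ is at least the free energy of
$H[a]+uQ_\Gamma-\mu'Q$ on the full Hilbert space. We decouple the slabs $\Gamma$ and $\Gamma^c$
and apply Lemma \ref{box} to each. This gives
\[
F(\Phi,u)\ge\mu'N+|\Gamma|\,g_\beta(\mu'-u)+|\Gamma^c|\,g_\beta(\mu')-CL^{d-1}.
\]
Choose $\mu'=\mu+u/2$, and add the inequalities for $u=\delta$ and $u=-\delta$:
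\begin{equation}\label{low}
F(\Phi,\delta)+F(\Phi,-\delta)\ge2\mu N+Vg_\beta(\mu-\tfrac\delta2)+Vg_\beta(\mu+\tfrac\delta2)-CL^{d-1}.
\end{equation}
The claim follows from \eqref{up}, \eqref{low} and \eqref{kappa}.
\end{proof}

\subsection{Proof of Theorem \ref{t2} and of Theorem \ref{t1} a)}\label{ssco}
Take $T:=(\ell-\sqrt L)/v$, so that $(L/2T)^2\le v^2(1+C/\sqrt L)$. Let first $\beta<\infty$.
Since $-\partial_u^2F\ge0$, Proposition \ref{LC} gives
\[
D_L(\Phi,u)_+\le-\frac{L^2}{T^2V}\,\partial_u^2F(\Phi,u)+CLe^{-\lambda\sqrt L}.
\]
We multiply by $(\delta-|u|)/\delta^2$ and integrate by parts twice. For every $\Phi$,
\begin{equation}\label{fixed}
\int_{-\delta}^\delta\frac{\delta-|u|}{\delta^2}D_L(\Phi,u)_+\,du\le
\frac{L^2}{T^2}\cdot\frac{2F(\Phi,0)-F(\Phi,\delta)-F(\Phi,-\delta)}{\delta^2V}+CLe^{-\lambda\sqrt L}.
\end{equation}
Averaging over $\Phi$ and using Lemma \ref{thermo}, we obtain \eqref{main}.

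Now let $\beta\to\infty$ at fixed $L$ and $N$. Then $F$ converges uniformly to the ground-state
energy. For every $\beta\in(0,\infty]$,
\[
2\pi L^{d-2}\cD_L(u)=\sup_\varphi\int_0^{2\pi}F(\Phi,u)\,\varphi''(\Phi)\,d\Phi ,
\]
where $\varphi$ ranges over the smooth periodic functions with $0\le\varphi\le1$. For
$\beta=\infty$ this holds because the atoms of the distribution $\partial^2_\Phi F$ are negative.
It follows that $\cD_L(u)$ at $\beta=\infty$ is at most the lower limit of its values as
$\beta\to\infty$. By Fatou's lemma, the flux average of \eqref{fixed} remains true for
$\beta=\infty$, and Lemma \ref{thermo} again gives \eqref{main}.

At a point where the ground state is non-degenerate, $\partial_\Phi^2F$ itself converges as
$\beta\to\infty$. Fatou's lemma, applied to \eqref{fixed}, therefore also gives the statement at fixed
flux made after Theorem \ref{t2}.

Under the hypotheses of Theorem \ref{t1} we choose $\delta=\Delta$. Then $\kappa_\delta=0$, so
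the right side of \eqref{main} is $\cO(1/L)$. The weight on the left side is at least
$1/(2\Delta)$ for $|u|\le\Delta/2$. This proves Theorem \ref{t1} a). \qed

\section{One-Dimensional Systems}\label{s1d}

In this section $d=1$, and the system has a charge gap $\Delta$ at $\mu$. We bound the charge
fluctuations in Subsection \ref{ssfl} and relate them to the response function in Subsection
\ref{sssc}. Theorems \ref{t1} b) and \ref{t3} a) are deduced in Subsection \ref{ss1c}.

Here and in Section \ref{sdyn} we replace $h_x$ by $h_x-\mu q_x-g_\infty(\mu)$. This on-site change
affects neither the currents, nor the evolution of charge-conserving observables, nor \eqref{LR}. Put
$\widehat Q_X:=Q_X-\rho|X|$. In any dimension, Lemma \ref{box} then says that, for every slab
$\Sigma$,
\begin{equation}\label{slab}
H_\Sigma+\nu\widehat Q_\Sigma\ge-CL^{d-1}\quad\text{for }|\nu|\le\tfrac\Delta2,\qquad
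|\inf\spec H_\Sigma|\le CL^{d-1}.
\end{equation}
For $d=1$ the same holds for intervals in $\Z$.

We treat two situations simultaneously.
\begin{itemize}
\item[(R)] \emph{The ring.} The Hamiltonian is $H_A$, with $A=\Phi/L$, and $W\le M$. Let
$\Omega\in\cH_N$ be a ground state that is also an eigenvector of the translations. We set
$\omega:=\langle\Omega,\cdot\,\Omega\rangle$ and $H_\omega:=H_A-E(A)$ on $\cH_N$, where $E(A)$ is
the ground-state energy. By \eqref{up} and Lemma \ref{box}, $|E(A)|\le C$. All operators, and the
derivatives $j_x$ and $k_x$ in \eqref{K}, are evaluated at this value of $A$.
\item[(Z)] \emph{The infinite chain.} The state $\omega$ is a translation-invariant ground state,
$\Omega$ is its GNS vector, and $H_\omega$ is the GNS Hamiltonian.
\end{itemize}
In both cases $H_\omega\ge0$, $H_\omega\Omega=0$, and $\omega$ is invariant under translations and under
$\tau_t$. Since $\partial_{a_0}h_x$ is a translate of $\partial_{a_{-x}}h_0$, formula \eqref{K}
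may be rewritten, for any plane $p$, as
\begin{equation}\label{K1}
K(t)=\sum_{p'}K_{pp'}(t),\qquad
K_{pp'}(t):=\omega(\partial_{a_{p'}}I_p)+\int_0^t\omega\big(i[I_{p'},\tau_s(I_p)]\big)\,ds .
\end{equation}
The first term of $K_{pp'}$ vanishes if $\dist(p,p')\ge2r$. Hence, by \eqref{LR},
\begin{equation}\label{Kdec}
|K_{pp'}(t)|\le Ce^{-\lambda(\dist(p,p')-v|t|)} .
\end{equation}

\subsection{Charge fluctuations}\label{ssfl}
The next lemma combines \eqref{slab} with the principle that the energy of a subsystem of a ground
state is concentrated near its minimum; cf.\ \cite{AKL}.

\begin{lemma}\label{fluct}
For every interval $\Sigma$ (of length less than $L$ in case {\rm (R)}),
$\|\widehat Q_\Sigma\Omega\|\le C$.
\end{lemma}

\begin{proof}
The operators $H_\Sigma$ and $\widehat Q_\Sigma$ commute, so \eqref{slab} gives
$\frac\Delta2|\widehat Q_\Sigma|\le H_\Sigma+C$. We claim that there is a self-adjoint operator
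$H'$, commuting with both, such that
\begin{equation}\label{Hprime}
H'\ge-C,\qquad\|H_\Sigma+H'-H_\omega\|\le C .
\end{equation}
In case (R) we take $H':=H_{\Sigma^c}$ and use \eqref{slab} and $|E(A)|\le C$.

In case (Z) we take $H':=H_\omega-\sum_{x:Z_x\cap\Sigma\ne\emptyset}h_x$. The second bound in
\eqref{Hprime} is then clear. By the Dyson series for bounded perturbations, $e^{itH'}$ implements
the dynamics of the interaction from which these terms have been deleted. It therefore commutes
with the algebra of all operators on $\Sigma$. This is a full matrix algebra. So the Hilbert space is a
tensor product, with $H_\Sigma$ acting on one factor and $H'$ on the other. Consequently
\[
\inf\spec H'=\inf\spec(H_\Sigma+H')-\inf\spec H_\Sigma\ge-C,
\]
by \eqref{slab} and $H_\omega\ge0$. This proves \eqref{Hprime}.

In both cases $0\le\frac\Delta2|\widehat Q_\Sigma|\le H_\Sigma+H'+C$. The two sides commute, so the
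inequality may be squared. Since $H_\omega\Omega=0$, we obtain
$\frac\Delta2\|\widehat Q_\Sigma\Omega\|\le\|(H_\Sigma+H'+C)\Omega\|=\cO(1)$.
\end{proof}

\subsection{The contribution of each time scale}\label{sssc}
Let $\Sigma:=(0,\ell]$, where $\ell=\lfloor L/2\rfloor$ in case (R) and $\ell$ is any large integer in
case (Z). For an integer $R\ge0$ with $2R<\ell$, let $f$ be the sum of the indicator functions of the
intervals $\Sigma+y$, $|y|\le R$. Then $\nabla f=1$ on $[-R,R]$, $\nabla f=-1$ on
$[\ell-R,\ell+R]$, and $\nabla f=0$ elsewhere. Define
\[
\varphi_p(t):=\omega\big(i[\tau_t(I_p),Q(f)]\big)=\omega\big(i[I_p,\tau_{-t}(Q(f))]\big).
\]
The first identity in \eqref{gauge} shows that
$\varphi_p(0)=\sum_{p'}\nabla f(p')\,\omega(\partial_{a_{p'}}I_p)$. The second shows that
$\varphi_p'(t)=\sum_{p'}\nabla f(p')\,\omega(i[I_{p'},\tau_t(I_p)])$. Thus
$\varphi_p=\sum_{p'}\nabla f(p')K_{pp'}$. If $\nabla f$ is constant within distance $n$ of $p$, it
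follows from \eqref{K1} and \eqref{Kdec} that
\begin{equation}\label{phi}
|\varphi_p(t)-\nabla f(p)K(t)|\le Ce^{-\lambda(n-v|t|)} .
\end{equation}
For a finitely supported real function $f'$, \eqref{gauge} gives
$\sum_p\nabla f'(p)\tau_t(I_p)\Omega=iH_\omega e^{itH_\omega}Q(f')\Omega$. Hence
\begin{equation}\label{form}
\sum_p\nabla f'(p)\,\varphi_p(t)=2\re\big\langle Q(f)\Omega,H_\omega e^{itH_\omega}Q(f')\Omega\big\rangle .
\end{equation}

\begin{proposition}\label{scales}
With a constant independent of $\ell$,
\[
\int_1^{\ell/(8v)}\overline K(T)\,\frac{dT}T\le C .
\]
\end{proposition}

\begin{proof}
Let $1\le T\le\ell/(8v)$ and $R:=\lceil2vT\rceil$, so that $2R<\ell$. In \eqref{form} we take for $f'$ the
indicator function of $\Sigma$. The left side is then $\varphi_0(t)-\varphi_\ell(t)$. By \eqref{phi},
for $|t|\le T$,
\[
K(t)=\sum_{|y|\le R}\re\big\langle\widehat Q_{\Sigma+y}\Omega,H_\omega e^{itH_\omega}\widehat Q_\Sigma\Omega\big\rangle
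+\cO(e^{-\lambda vT}).
\]
We have replaced $Q$ by $\widehat Q$, which is allowed because $H_\omega\Omega=0$. Taking the
Fej\'er mean turns $H_\omega e^{itH_\omega}$ into the non-negative operator
$H_\omega\zeta(TH_\omega)$. By translation invariance, its expectation in
$\widehat Q_{\Sigma+y}\Omega$ is independent of $y$. The Cauchy--Schwarz inequality gives
\[
\overline K(T)\le(2R+1)\int E\,\zeta(TE)\,m(dE)+Ce^{-\lambda vT},
\]
where $m$ is the spectral measure of $H_\omega$ in the vector $\widehat Q_\Sigma\Omega$. This
measure does not depend on $T$, and $2R+1\le CT$. Therefore, by \eqref{zeta},
\[
\int_1^{\ell/(8v)}\overline K(T)\frac{dT}T\le C\int m(dE)\int_0^\infty E\,\zeta(TE)\,dT+C
\le C\pi\|\widehat Q_\Sigma\Omega\|^2+C .
\]
Lemma \ref{fluct} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t1} b) and of Theorem \ref{t3} a)}\label{ss1c}

\subsubsection{The Ring}
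Let $H_\omega^{-1}$ denote the inverse of $H_\omega$ on the orthogonal complement of its kernel,
extended by zero. By translation invariance, \eqref{K} reads
\[
LK(t)=\omega(\partial_A^2H_A)-2\big\langle J_A\Omega,H_\omega^{-1}(1-\cos tH_\omega)J_A\Omega\big\rangle .
\]
Since $\zeta\ge0$, we have, for every $T$,
\[
L\overline K(T)\ge\xi:=\omega(\partial_A^2H_A)-2\langle J_A\Omega,H_\omega^{-1}J_A\Omega\rangle .
\]
The trial vector $\Omega-\alpha H_\omega^{-1}J_A\Omega$ shows that, as $\alpha\to0$ at fixed $L$,
\[
E(A+\alpha)\le E(A)+\alpha\,\omega(J_A)+\tfrac12\xi\alpha^2+o(\alpha^2).
\]
Hence $E''(A)\le\xi$ wherever $E''(A)$ exists. It follows that
$D_L(\Phi,0)=E''(A)/L\le\overline K(T)$ for all $T$. Proposition \ref{scales} now gives
$D_L(\Phi,0)\log(\ell/8v)\le C$, which is Theorem \ref{t1} b). \qed

\subsubsection{The Infinite Chain}
We first establish \eqref{sigma}. Take $\ell=4R$ and $f'=f$ in \eqref{form}. By \eqref{phi},
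\[
\big\langle Q(f)\Omega,H_\omega\cos(tH_\omega)Q(f)\Omega\big\rangle=(2R+1)K(t)+\cO(e^{\lambda v|t|}).
\]
Dividing by $2R+1$ and letting $R\to\infty$, we see that $K$ is a pointwise limit of even positive-definite
functions. It is continuous, so Bochner's theorem yields \eqref{sigma}. By \eqref{zeta},
\[
\overline K(T)=\int\zeta(TE)\,\sigma(dE)\ge\tfrac12\sigma([0,1/T]).
\]
Letting $\ell\to\infty$ in Proposition \ref{scales}, we conclude that
\[
\int_{[0,1]}\log(1/E)\,\sigma(dE)=\int_1^\infty\sigma([0,1/T])\,\frac{dT}T\le C .
\]
In particular $\sigma(\{0\})=0$. This is Theorem \ref{t3} a). \qed

\section{A Charge Gap with a Drude Peak}\label{sex}

We now prove Theorem \ref{t3} b). The system consists of molecules that cannot exchange charge,
but whose dipole moments interact and break a continuous symmetry. Throughout this section $d\ge2$.

\subsection{Construction of the model}
Each site carries $\mathbb C^3\otimes\mathbb C^3$. The operators $q_x^-$ and $q_x^+$ act on the first and
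second factor, each with eigenvalues $-1,0,1$, and $q_x:=q_x^-+q_x^+$. Let $e_1,\dots,e_d$ be the unit
vectors of $\Z^d$. The molecule $x$ consists of the second factor at $x$ and the first factor at $x+e_1$. Its charge is
\[
z_x:=q_x^++q^-_{x+e_1}.
\]
The kernel of $z_x$ in the state space of the molecule is three-dimensional. On it we choose
spin-$1$ operators $S_x^1,S_x^2,S_x^3$ with $S^3_x=q^-_{x+e_1}$, and we extend them by zero to its
orthogonal complement. Let
\[
h_x:=\sum_{k=1}^d\big(S^1_xS^1_{x+e_k}-S^2_xS^2_{x+e_k}-S^3_xS^3_{x+e_k}\big)+\tfrac\Delta2|z_x| .
\]
This operator commutes with every $z_y$, hence with the total charge. The model belongs to our
class, with $r=2$.

Let $E_0$ be the lowest energy on the subspace where all $z_x$ vanish. Consider any joint
eigenspace of the $z_x$. On it, the spins of the charged molecules drop out of the exchange term. A
state of the remaining spins can be completed, by maximally mixed spins, to a state of the full spin
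system with the same exchange energy. The exchange term is therefore at least $E_0$, and
\[
H\ge E_0+\tfrac\Delta2\sum_x|z_x|\ge E_0+\tfrac\Delta2|Q| .
\]
Thus $\inf\spec(H-\mu Q)=E_0$ for $|\mu|\le\Delta/2$. The system has a charge gap $\Delta$ at
$\mu=0$, on every torus, and all $z_x$ vanish in the ground states of $H$.

Let $P:=\sum_xq_x^-$ be the total dipole moment. In local coordinates, the molecule $y$ contributes
$y_1z_y+q^-_{y+e_1}$ to $\sum_xx_1q_x$. Since the $z_y$ commute with $h_x$, \eqref{gauge} shows that
\begin{equation}\label{pure}
H_A=e^{-iAP}He^{iAP}.
\end{equation}
The operator $P$ commutes with $Q$ and $Q_\Gamma$. Hence $F(\Phi,u)$ does not depend on $\Phi$, and $D_L=0$.

\subsection{Three facts about the Heisenberg antiferromagnet}
Let $L$ be even. On the subspace where all $z_x$ vanish, we rotate the spins of the odd sublattice
by $\pi$ about the $1$-axis. Then $H$ becomes the spin-$1$ antiferromagnet
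$\sum_{\langle xy\rangle}\vec S_x\cdot\vec S_y$, and $P$ becomes the staggered magnetization
$\sum_x(-1)^{x_1+\dots+x_d}S^3_x$. We use the following known results; see also
\cite[Chapters 2 and 4]{Tas}.
\begin{itemize}
\item[(i)] The ground state $\Omega$ is unique and has total spin $0$ \cite{LM}.
\item[(ii)] (N\'eel order.) For spin $1$ and $d\ge2$ there is $c>0$ such that
$\|P\Omega\|^2\ge cV^2$ for all large even $L$ \cite{DLS,NP,KLS}.
\item[(iii)] (Gaussian domination.) For all real numbers $\eta_x$ \cite{DLS,KLS},
\[
H-\sum_{\langle xy\rangle}(\eta_x+\eta_y)(S^3_x+S^3_y)+\frac12\sum_{\langle xy\rangle}(\eta_x+\eta_y)^2\ge E_0 .
\]
\end{itemize}
With $\eta_x=1/V$, (iii) becomes $H-E_0\ge\frac{4d}V\sum_xS_x^3-\frac{2d}V$. Every multiplet of
total spin $1$ has a member with $\sum_xS^3_x=1$. Consequently
\begin{equation}\label{triplet}
H-E_0\ge\frac{2d}V\quad\text{on the subspace of total spin }1 .
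\end{equation}

\subsection{Positivity of the Drude weight}
Let $K_L$ be the function \eqref{K} for the state $\Omega$ on the torus, and let $m_L$ be the spectral
measure of $H-E_0$ in the vector $P\Omega$. By \eqref{pure}, $J_0=i[H,P]$ and
$\partial_A^2H_A|_{A=0}=i[J_0,P]$. The computation leading to \eqref{form} then gives
\[
K_L(t)=\frac1V\big\langle\Omega,i[\tau_t(J_0),P]\Omega\big\rangle=\frac2V\int E\cos(Et)\,m_L(dE).
\]
As in the variational argument of \cite{HvdL}, the total mass of $m_L$ is at least $cV^2$, by (ii),
whereas its first moment is $VK_L(0)/2\le C_1V$. By Markov's inequality, $m_L$ gives mass at least
$cV^2/2$ to the interval $[0,E_L]$, where $E_L:=2C_1/(cV)$.

The staggered magnetization is a component of a vector operator. By (i), $P\Omega$ therefore has total
spin $1$, and \eqref{triplet} shows that $m_L$ is supported in $[2d/V,\infty)$. It follows that
\begin{equation}\label{KL}
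\overline{K_L}(T)=\frac2V\int E\,\zeta(TE)\,m_L(dE)\ge2dc\inf_{0\le E\le E_L}\zeta(TE).
\end{equation}

We return to the unrotated spins and let $\omega$ be a weak-$*$ limit point of the ground states on
even tori. These are unique and thus translation invariant, so $\omega$ is a translation-invariant
ground state. By \eqref{LR}, the finite-volume dynamics converge and the sums in \eqref{K} are
dominated uniformly in $L$. Hence $K_L(t)\to K(t)$ along the chosen subsequence, with
$|K_L(t)|\le K_L(0)\le C$. The limit is continuous and positive definite, which gives \eqref{sigma}.
Since $E_L\to0$, \eqref{KL} yields $\overline K(T)\ge2dc$ for every $T$. Therefore
\[
\sigma(\{0\})=\lim_{T\to\infty}\overline K(T)\ge2dc>0 .
\]
This proves Theorem \ref{t3} b). \qed

\section{Transport beyond Linear Response}\label{sdyn}

In this section we prove Theorem \ref{t4}. We use the normalization introduced in Section \ref{s1d},
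and we drop the index $A$ from $h_{x,A}$, $H_A$ and $J_A$. All constants are uniform in $A$.

\subsection{An operator inequality}
The energy current through the plane $p$ is the plane observable
\[
I^E_p:=\sum_{p-2r<x_1\le p}\ \sum_{p<y_1\le p+2r}i[h_x,h_y],
\]
and $J^E:=\sum_pI^E_p$. That its expectation vanishes in equilibrium was argued in \cite{KS}. We need a
quantitative bound, valid for all states.

\begin{proposition}\label{opineq}
For $0\le t\le L/(8v)$ and $R:=\lceil vt\rceil+4r$,
\[
\pm\Delta\int_0^t\tau_s(J)\,ds\le2RH+CV .
\]
\end{proposition}

\begin{proof}
Note that $4r\le R\le L/4$. Fix a plane $p$ and a number $\nu$ with $|\nu|\le\Delta/2$, and let
$\Sigma:=\{p-R<x_1\le p\}$. Put $h'_x:=0$ if the plane $p-R$ cuts $Z_x$, and $h_x':=h_x$
otherwise. Let $\tau'_s$ be the dynamics of $H':=\sum_xh'_x$, and set
\[
Y:=\sum_{x\in\Sigma}h'_x+\nu\widehat Q_\Sigma,\qquad B:=I^E_p+\nu I_p .
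\]
No term of $H'$ crosses the plane $p-R$, and no term entering $B$ has been deleted. Hence
$i[H',Y]=-B$. By \eqref{slab}, $Y\ge-CL^{d-1}$. Therefore
\begin{equation}\label{cut}
\int_0^t\tau'_s(B)\,ds=Y-\tau'_t(Y)\le\sum_{x\in\Sigma}h_x+\nu\widehat Q_\Sigma+CL^{d-1}.
\end{equation}
The difference $H-H'$ is a plane observable at $p-R$. By Duhamel's formula and Lemma \ref{plane},
\[
\|\tau'_s(B)-\tau_s(B)\|\le\int_0^s\big\|[H-H',\tau_{s'}(B)]\big\|\,ds'\le CL^{d-1}e^{-\lambda(R-vs)} .
\]
As $R\ge vt$, the integral of this bound over $[0,t]$ is $\cO(L^{d-1})$. So \eqref{cut} also holds
with $\tau_s$ in place of $\tau_s'$. We sum over the $L$ planes $p$. Each site belongs to $R$ of the
slabs, and we obtain
\begin{equation}\label{left}
\int_0^t\tau_s(J^E+\nu J)\,ds\le R\,(H+\nu\widehat Q_\Lambda)+CV .
\end{equation}
We repeat the argument with the slab $\{p<x_1\le p+R\}$, with the cut at the plane $p+R$, and with $-\nu$
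in place of $\nu$. The current through the plane $p$ now enters the slab, so the sign of the
commutator is reversed:
\begin{equation}\label{right}
-\int_0^t\tau_s(J^E-\nu J)\,ds\le R\,(H-\nu\widehat Q_\Lambda)+CV .
\end{equation}
Adding \eqref{left} and \eqref{right}, with $\nu=\pm\Delta/2$, proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{t4}}
In the present normalization the hypothesis reads $\langle H\rangle\le\varepsilon V$. Since
$\|H\|\le CV$, we may assume that $\varepsilon\le C$. Proposition \ref{opineq} then gives
\[
\frac1V\Big|\int_0^t\langle\tau_s(J)\rangle\,ds\Big|\le\frac{2v}\Delta\,\varepsilon t+C,\qquad t\le\frac L{8v}.
\]
A longer time interval can be divided into at most $1+8vt/L$ intervals of this kind. Energy is conserved, so
the same bound applies to each of them. This proves \eqref{transport}.

We restore the index $A$, and let the state be a ground state of $H_0$ in a sector with
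$W\le ML^{d-1}$. It is stationary for $A=0$. Using \eqref{transport} with $A=0$ and
$\varepsilon=M/L$, and letting $t\to\infty$, we find that $|\langle J_0\rangle|\le CV/L$. Since
$\|\partial_A^2H_A\|\le CV$, Taylor's formula gives
\[
\langle H_A\rangle\le\langle H_0\rangle+|A|\,|\langle J_0\rangle|+CA^2V\le CV\big(A^2+L^{-1}\big).
\]
Inserting this into \eqref{transport} yields the last assertion of the theorem. \qed

\appendix
\section{Proof of Lemmas \ref{plane} and \ref{box}}\label{app}

\subsection{Proof of Lemma \ref{plane}}
Write $B=\sum_xB_x$ and $B'=\sum_yB'_y$. By \eqref{LR},
$\|[\tau_t(B_x),B'_y]\|\le Ce^{-\lambda(\dist(x,y)-v|t|)}$. The $\ell^1$-distance is a sum over
coordinates. For fixed $x$, the sum over the transverse coordinates of $y$ is therefore bounded by a product of
convergent geometric series, and $\sum_ye^{-\lambda\dist(x,y)}\le Ce^{-\lambda\dist(p,p')}$. There
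are $\cO(L^{d-1})$ sites $x$. \qed

\subsection{Proof of Lemma \ref{box}}
Fix $\Sigma$, $\beta$ and $\mu$. Pack a torus of side $L\to\infty$ with disjoint translates of
$\Sigma$, leaving $o(V)$ sites uncovered. Delete from $H$ every term whose cube is not contained in
one of the translates. This removes at most $2r|\partial\Sigma|$ terms per translate, and $o(V)$
further terms. The free energy is $1$-Lipschitz in the Hamiltonian and additive over decoupled
subsystems. Hence the upper and the lower limit of the free energy per site of $H-\mu Q$ both lie within
$2r\|h_0\|\,|\partial\Sigma|/|\Sigma|$ of $\cG_\Sigma(\mu)/|\Sigma|$. Taking for $\Sigma$ larger
and larger cubes shows that the two limits coincide. The stated estimate follows. \qed

\end{document}
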